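\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\MMM}{\textsf{MMM}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}

\title{Changing Bases at Unequal Prices:\\ Tight Bounds for Online Matroid Maintenance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multistage matroid maintenance, an online algorithm keeps a base of a
matroid while the costs of holding the elements change, and it pays an
acquisition cost whenever an element enters the base. Let $m$ be the number of
elements, $r$ the rank, $T$ the number of time steps, and $\Delta$ the ratio of
the largest to the smallest acquisition cost. Gupta, Talwar and Wieder obtained
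the competitive ratios $O(\log m\log(rT))$ and $O(\log m\log(r\Delta))$.

We give a randomized polynomial-time algorithm with ratio
$O(\log m\log(2\Delta))$, which depends on neither the rank nor the horizon. We
prove that this is optimal, even with unlimited computation, whenever
$\log^{1+\varepsilon}m\le\Delta\le m^{O(1)}$. We then drop all assumptions on the
costs and give an $O(\sqrt m)$-competitive algorithm, which does not run in
polynomial time. It matches a lower bound that follows from recent work on online
set cover, so the randomized competitive ratio of the general problem is
$\Theta(\sqrt m)$.
\end{abstract}

\section{Introduction}

A network operator who must keep a set of sites connected pays for links in two
ways. There is a rent, which changes from day to day, and there is a setup fee,
due each time a link is brought into service. The fees can be very different from
one link to another. We ask how the spread of these fees affects what the
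operator can achieve without knowing future rents.

The model is the \emph{Multistage Matroid Maintenance} problem (\MMM) of Gupta,
Talwar and Wieder~\cite{GTW}, defined formally in Section~\ref{sec:prelim}.
Spanning trees are replaced by the bases of a matroid of rank $r$ on $m$
elements, rents are called holding costs, and setup fees are called acquisition
costs. The main result of~\cite{GTW} is a randomized polynomial-time algorithm
that is $O(\log m\log(rT))$-competitive over $T$ steps. A refinement of it is
$O(\log m\log(r\Delta))$-competitive when the acquisition costs lie in
$[1,\Delta]$. (The bound $O(\log m\log r)$ quoted in their abstract is what this
gives for $\Delta\le r^{O(1)}$.) These guarantees can be as large as $\log^2m$
when the costs are almost equal. When the costs are arbitrary, they give no bound
in terms of $m$ alone.

We improve the theorem at both ends. In Section~\ref{sec:bounded} we remove the
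rank from the bound, and obtain an $O(\log m\log(2\Delta))$-competitive algorithm
that runs in polynomial time. For example, if the acquisition costs differ by
polylogarithmic factors, the worst-case ratio drops from $O(\log^2m)$ to
$O(\log m\log\log m)$. In Section~\ref{sec:arbitrary} we allow arbitrary
nonnegative acquisition costs and any horizon, and give an
$O(\sqrt m)$-competitive algorithm, with no claim about its running time.

Section~\ref{sec:lower} shows that neither bound can be improved in general. Let
$\rho(m,\Delta)$ be the best randomized competitive ratio for matroids with at
most $m$ elements and acquisition costs in $[1,\Delta]$. For every fixed
$\varepsilon>0$, our results give
\[
\rho(m,\Delta)=
\begin{cases}
\Theta(\log m) & \text{if } \Delta=O(1),\\
\Theta(\log m\log\Delta) & \text{if } \log^{1+\varepsilon}m\le\Delta\le m^{O(1)},\\
\Theta(\sqrt m) & \text{if } \Delta\ge 2^{\sqrt m}.
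\end{cases}
\]
We do not determine the exact order in the two ranges in between. Our upper and
lower bounds differ by a factor of $O(\log\log m)$ in the first of them, and by
$O(\log\log\Delta)$ in the second.

\subsection{Techniques}

The algorithm of~\cite{GTW} solves a linear program online and then rounds it.
The factor $\log r$ arises because one must oversample a fractional base by this
much before the sample spans. We do not separate the two stages. Each element has
an exponential clock, and we run the greedy algorithm in the order in which the
clocks ring. The rates of the clocks are adjusted according to the distribution
of the resulting random base. The main structural fact is that whenever the rates
are too small, some cut meets this base, in expectation, only a constant factor
more often than every base must (Lemma~\ref{lem:cut}). Doubling the rates on such
cuts keeps the \emph{number} of exchanges competitive. Charging the full price
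for each exchange would lose a factor of $\Delta$. However, an element that has
been bought can be kept for a while, and the probability that it is needed at all
grows only logarithmically with the number of times it enters the base
(Lemma~\ref{lem:once}).

For arbitrary costs we follow a randomly perturbed offline optimum. Suppose that
an element has accumulated little holding cost while the offline cost grew by
$\sqrt m$ times its price. We can afford to buy all such elements. We therefore
optimize only over offline solutions that rely on $O(\sqrt m)$ other elements at
any time, and show that this restriction costs a constant factor. Counting those
elements with weights that decrease with their age, and matching the perturbation
to these weights, avoids any logarithmic loss.

\subsection{Related Work}

The closest work is~\cite{GTW}, from which we take the reduction to spanning sets
and the interval model. Fractional versions of the problem were solved with ratio
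$O(\log m)$ by Buchbinder, Chen, Naor and Shamir~\cite{BCNS} and by Buchbinder,
Chen and Naor~\cite{BCN}. A logarithm of the rank appears in integral algorithms
for several neighboring problems: matroid caching~\cite{BCNcache}, online
submodular cover applied to rank functions~\cite{GL}, and dynamic contention
resolution for matroids~\cite{FKLS}.

Online set cover~\cite{AAABN} reduces to \MMM. Together with Korman's
theorem~\cite{Korman}, this gave the conditional lower bound for polynomial-time
algorithms in~\cite{GTW}, which uses acquisition costs $0$ and $1$. Doron-Arad and
Naor~\cite{DN} recently proved an unconditional $\Omega(\sqrt m)$ lower bound for
set cover with $m$ sets, and noted that a polynomial lower bound for \MMM\
follows. Levin~\cite{Levin} then gave a nearly tight bound in terms of both the
number of sets and the number of requests. For unweighted set cover, where
purchases never expire, an $O(\sqrt m\log m)$ upper bound follows
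from~\cite{Korman}; see~\cite{DN}.

Several of our tools are borrowed. Exponential clocks were used for rounding
in~\cite{BNS}, and online in~\cite{BCN}. Multiplicative updates on violated
constraints are standard in online covering~\cite{AAABN}. The tail bound in
Lemma~\ref{lem:once} uses the familiar argument that superimposes independent
samples to boost the probability of a monotone event. Section~\ref{sec:arbitrary}
builds on work functions~\cite{BLS} and on following the perturbed
leader~\cite{KV}. Our lower bound combines Korman's random halving, a covering
gadget in the style of Lund and Yannakakis~\cite{LY}, and the two-server retrieval
scheme of Chor, Goldreich, Kushilevitz and Sudan~\cite{CGKS}.

\section{From Holding Costs to Prices}\label{sec:prelim}

Logarithms are to base $2$. We write $x(S)=\sum_{e\in S}x_e$ and
$x_+=\max\{x,0\}$. The matroid has ground set $E$, with $m=|E|\ge2$, and rank
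$r\ge1$. It is given by an independence oracle. For background on matroids and
submodular functions see~\cite{Schrijver}.

\subsubsection*{The Problem}

The matroid and the acquisition costs $a(e)\ge0$ are known in advance. At step
$t=1,\dots,T$ the algorithm learns holding costs $c_t(e)\in[0,\infty]$ and picks
a base $B_t$. With $B_0=\emptyset$, its total cost is
\[
\sum_{t=1}^T\big(c_t(B_t)+a(B_t\setminus B_{t-1})\big).
\]
We assume that the offline optimum $\OPT$ is finite. An algorithm is
$\rho$-competitive if its expected cost is at most $\rho\cdot\OPT$ on every input
fixed in advance. Our algorithms do not need to know $T$.

By~\cite[Lemma~2.1]{GTW}, any sequence of spanning sets $S_t$, charged by the same
formula, can be converted online into a sequence of bases of no greater cost: one
extends $B_{t-1}\cap S_t$ to a base inside $S_t$.

\subsubsection*{Copies and Prices}

In the \emph{interval model}, the time steps are partitioned into intervals,
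separately for each element. An element together with one of its intervals is a
\emph{copy} $J$, and it has a price $\pi_J\in[0,\infty]$. At each step the
algorithm learns which elements start a new copy, and at what prices. It may buy
current copies, and the elements whose current copies it has bought must span the
matroid. Its cost is the total price paid. The following is a version of the
online reduction in~\cite[Section~2]{GTW}.

\begin{lemma}\label{lem:interval}
An instance of \MMM\ can be transformed online into the interval model so that a
$\rho$-competitive solution of the new instance gives a $6\rho$-competitive
solution of the original one. Each copy of $e$ either has price $3a(e)$, or lasts
for a single step $t$ and has price $a(e)+c_t(e)$.
\end{lemma}

\begin{proof}
Call step $t$ heavy for $e$ if $c_t(e)>a(e)$. Each heavy step forms a copy of
price $a(e)+c_t(e)$. The other steps are cut into light copies of price $3a(e)$.
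A light copy ends as soon as its total holding cost exceeds $a(e)$, or just before
a heavy step. Its holding cost is thus at most $2a(e)$. So every price suffices to
acquire the element and hold it throughout the interval, and a solution in the
interval model gives spanning sets, and hence bases, of no greater cost.

Conversely, take a maximal run of steps during which the optimum holds $e$, and
let $C$ be the holding cost of $e$ in this run. Buy all copies of $e$ that meet
the run. The heavy ones cost at most $2C$. Every light one, except the first and
the last, lies inside the run, and either has holding cost above $a(e)$ or is
followed by a heavy step of the run. These cost at most $3C$ together. The total
is at most $6a(e)+5C$, while the optimum pays $a(e)+C$.
\end{proof}

In Sections~\ref{sec:bounded} and~\ref{sec:arbitrary} we work in the interval
model, and $\OPT$ denotes its optimum.

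\section{Bounded Acquisition Costs}\label{sec:bounded}

\begin{theorem}\label{thm:main}
For acquisition costs in $[1,\Delta]$, online \MMM\ has a randomized
polynomial-time algorithm with competitive ratio $O(\log m\log(2\Delta))$.
\end{theorem}

We first study the random base that the algorithm uses, and then explain how to
steer it.

\subsection{Greedy with Exponential Clocks}

Let $X_e$, for $e\in E$, be independent exponential variables of mean $1$. Given
\emph{rates} $w\in\mathbb{R}_{\ge0}^E$, element $e$ arrives at moment $X_e/w_e$
(never, if $w_e=0$). Let $A_s$ be the set of elements that have arrived by moment
$s$. Scan $A_1$ in order of arrival, and keep each element that is not spanned by
its predecessors. Call the resulting independent set $I(w)$. Ties have probability
zero and we ignore them. Define
\begin{align*}
p_e(w)&=\Pr[e\in I(w)], & q_e(s)&=\Pr[e\notin\spn(A_s)],\\
y_e(w)&=\int_0^1q_e(s)\,ds, & \Phi(w)&=\int_0^1\E[\rank(A_s)]\,\frac{ds}{s}.
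\end{align*}
Since $\E|A_s|\le s\,w(E)$, we have $0\le\Phi(w)\le w(E)$. The potential $\Phi$
controls how much $I(w)$ changes when the rates change and $X$ stays fixed.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] We have $p_e=w_ey_e$ and $\partial\Phi/\partial w_e=y_e$. Moreover,
$y_e\le\min\{1,1/w_e\}$, and $y_e$ is nonincreasing in every rate.
\item[(b)] If $w\le w'$, then $\E|I(w')\setminus I(w)|$ and
$\E|I(w)\setminus I(w')|$ are both at most $\Phi(w')-\Phi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar q_e(s)=\Pr[e\notin\spn(A_s-e)]$, so that
$q_e(s)=\exp(-w_es)\,\bar q_e(s)$. Element $e$ arrives at $s$ with density
$w_e\exp(-w_es)$ and is then kept with probability $\bar q_e(s)$. This gives
$p_e=w_ey_e$, and so $y_e\le1/w_e$. The expectation $\E[\rank(A_s)]$ is affine in
$\Pr[e\in A_s]=1-\exp(-w_es)$, with slope $\bar q_e(s)$. Hence
\begin{equation}\label{eq:deriv}
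\frac{\partial}{\partial w_e}\E[\rank(A_s)]=s\,q_e(s),
\qquad
\frac{\partial}{\partial s}\E[\rank(A_s)]=\sum_ew_eq_e(s).
\end{equation}
The first identity gives $\partial\Phi/\partial w_e=y_e$. Larger rates only
enlarge $A_s$, which completes~(a).

For~(b), the triangle inequality lets us assume that only $w_e$ increases. Then
$e$ can only lose predecessors, and every other element can only gain them. So
$e\in I(w)$ implies $e\in I(w')$, and $I(w')\subseteq I(w)+e$. Also
$|I(w')|\ge|I(w)|$. Both set differences are therefore empty unless $e$ enters,
in which case they have size at most one. By~(a), the probability that $e$ enters
is
\[
p_e(w')-p_e(w)\le(w'_e-w_e)\,y_e(w')\le\Phi(w')-\Phi(w).\qedhere
\]
\end{proof}

For $U\subseteq E$, let $d(U)=r-\rank(E\setminus U)$. Every spanning set contains
at least $d(U)$ elements of $U$. The next lemma finds a set on which the random
base is close to this minimum.

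\begin{lemma}\label{lem:cut}
Suppose that $H=\{e:w_e\ge m\}$ does not span. Then some
$U\subseteq\{e:w_e<4m^3\}$ satisfies $d(U)\ge1$ and $p(U)\le4d(U)$.
\end{lemma}

\begin{proof}
Let $B$ be a base of minimum $y$-weight, and let $g(s)=r-\E[\rank(A_s)]$. At least
$r-\rank(A_s)$ elements of $B$ lie outside $\spn(A_s)$. Integrating by parts and
using~\eqref{eq:deriv},
\[
y(B)\ \ge\ \int_0^1g(s)\,ds\ \ge\ \int_0^1-s\,g'(s)\,ds
\ =\ \sum_ew_e\int_0^1s\,q_e(s)\,ds.
\]
The function $q_e$ takes values in $[0,1]$ and has integral $y_e$, so the last
integral is at least $\int_0^{y_e}s\,ds=y_e^2/2$. Hence $\sum_ep_ey_e\le2y(B)$.

Put $U_\lambda=\{e:y_e>\lambda\}$. A minimum-weight base has
$|B\cap U_\lambda|=d(U_\lambda)$ for every $\lambda$. Thus
\[
y(B)=\int_0^1d(U_\lambda)\,d\lambda,
\qquad
\sum_ep_ey_e=\int_0^1p(U_\lambda)\,d\lambda.
\]
Some $e\in B$ lies outside $\spn(H)$. It stays unspanned until an element outside
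$H$ arrives, and those elements have total rate at most $m^2$. So
$y(B)\ge\int_0^1\exp(-m^2s)\,ds\ge1/(2m^2)$. With $\lambda_0=1/(4m^3)$ we get
$\int_0^{\lambda_0}d(U_\lambda)\,d\lambda\le m\lambda_0\le y(B)/2$, and therefore
\[
\int_{\lambda_0}^1p(U_\lambda)\,d\lambda\ \le\ 2y(B)\ \le\
4\int_{\lambda_0}^1d(U_\lambda)\,d\lambda.
\]
The right side is positive, so some $\lambda\ge\lambda_0$ has $d(U_\lambda)\ge1$
and $p(U_\lambda)\le4d(U_\lambda)$. Every $e\in U_\lambda$ has
$w_e\le1/y_e<4m^3$.
\end{proof}

\subsection{Paying Once for Many Entries}

A copy is paid for only once, however often its element enters the base. The
following lemma measures the saving.

\begin{lemma}\label{lem:once}
Fix rate vectors $w^1,\dots,w^n$, an element $e$, and $\beta>0$ such that
$p_e(w^j)\le\beta$ for all $j$. Let
$v=\sum_{j=2}^n\Pr[e\in I(w^j)\setminus I(w^{j-1})]$. Then
\[
\Pr\big[e\in I(w^j)\text{ for some }j\big]\le8\beta\big(3+\log(1+v/\beta)\big).
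\]
\end{lemma}

\begin{proof}
We may assume $\beta<1/8$. Let $\tau_j$ be the first moment at which the other
elements span $e$ under the rates $w^j$, and let $Z_j=w^j_e\min\{1,\tau_j\}$. Then
$Z_j$ is independent of $X_e$, and $e\in I(w^j)$ exactly when $X_e<Z_j$.

Let $v_j$ be the $j$th term in the definition of $v$. Group the indices $j$ by the
value of $\lfloor(v_2+\dots+v_j)/\beta\rfloor$. This gives $N\le1+v/\beta$ blocks
of consecutive indices. Fix a block, and let $Z$ be the maximum of $Z_j$ over it.
If $e$ is used in the block, it is present at the first index or enters later.
Hence $\Pr[X_e<Z]\le2\beta$. Since $\Pr[X_e\le8\beta]\ge4\beta$, independence gives
$\Pr[Z>8\beta]\le1/2$.

As a function of $X$, the variable $Z$ is nondecreasing and satisfies
$Z(kX)\le kZ(X)$ for $k\ge1$. If $X^1,\dots,X^k$ are independent copies of $X$,
then $k\min_iX^i$, with the minimum taken coordinatewise, has the same
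distribution as $X$. Moreover $Z(k\min_iX^i)\le k\min_iZ(X^i)$. So for every
positive integer $k$,
\[
\Pr[Z>8\beta k]\le\Pr[Z>8\beta]^k\le2^{-k}.
\]
A union bound over the blocks now gives
\[
\Pr\big[X_e<\max_jZ_j\big]\le\E\big[\max_jZ_j\big]
\le8\beta\sum_{k\ge0}\min\{1,N2^{-k}\}\le8\beta(3+\log N).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

By Lemma~\ref{lem:compress} in the appendix, we may assume that all holding costs
are at most $2m\Delta$. After Lemma~\ref{lem:interval}, all prices lie in $[1,P]$
for $P=3m\Delta$, and a copy that lasts more than one step has price at most
$3\Delta$. Write $\pi_e$ for the price of the current copy of $e$.

Each element has a rate $w_e$ and a \emph{budget} $x_e$. At step $t$, set
$w_e=x_e=0$ for every element that starts a new copy. Then repeatedly apply the
first applicable rule below, until neither applies.
\begin{description}
\item[Raise.] This applies if $H=\{e:w_e\ge m\}$ does not span. First
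\emph{activate} each element with $w_e=0$, by setting $w_e=x_e=1/(m\pi_e)$. Then
choose $U\subseteq\{e:w_e<4m^3\}$ with $d(U)\ge1$ and $p(U)\le7d(U)$, and double
the rates in $U$. Such a set exists by Lemma~\ref{lem:cut}.
\item[Lower.] This applies if $p_e(w)>x_e$ for some $e$. Halve $w_e$, and increase
$x_e$ by $(x_e+1/m)/\pi_e$.
\end{description}
Finally, let $I_t=I(w)$, and buy the current copy of each element of $I_t$ unless
it has already been bought.

The rates and budgets do not depend on the outcome of $X$. The algorithm draws $X$
once, at the start, conditioned on $\max_eX_e\le m$. Then all of $H$ arrives by
moment $1$, so $I_t$ is always a base. The conditioning event has probability at
least $1-m\exp(-m)\ge1/2$. We may therefore bound the cost for unconditioned $X$,
losing a factor of two.

For now we assume that the probabilities $p_e$ are known exactly. To leave room
for estimating them, the analysis uses only two facts about the Lower rule:
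$p_e\ge x_e>0$ whenever $e$ is lowered, and $p_e\le2x_e$ for all $e$ at the end of
a step. Let $G$ be the sum of $d(U)$ over all raises. The number of raises is at
most $G$.

\begin{lemma}\label{lem:dual}
The rate of a copy of price $\pi$ is halved and doubled $O(\pi\log m)$ times.
Consequently each step terminates, and $G=O(\log m)\cdot\OPT$.
\end{lemma}

\begin{proof}
A halving multiplies $x_e+1/m$ by $1+1/\pi\ge2^{1/\pi}$, and it occurs only when
$x_e\le1$. So there are at most $1+\pi\log(m+1)$ halvings. The rate starts at
$1/(m\pi)$ and stays below $8m^3$, so the doublings outnumber the halvings by at
most $\log(8m^4\pi)=O(\pi\log m)$. Each raise doubles at least $d(U)$ copies bought
by the optimum. Summing over those copies gives the bound on $G$.
\end{proof}

\begin{lemma}\label{lem:primal}
Let $x_J$ be the final budget of copy $J$, and let $I_0=\emptyset$. Then
\[
\sum_t\E|I_t\setminus I_{t-1}|\le16G
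\qquad\text{and}\qquad
\sum_J\pi_Jx_J\le19G.
\]
\end{lemma}

\begin{proof}
Only raises increase $\Phi$. By Lemma~\ref{lem:basic}(a), the activations in a
raise add at most $1$, and the doubling adds at most $p(U)\le7d(U)$. So the total
increase is at most $8G$. Since $\Phi$ starts at zero and is nonnegative, the total
decrease is also at most $8G$. Every update moves the rates in one direction only,
so Lemma~\ref{lem:basic}(b) gives the first bound.

An activation adds $1/m$ to $\sum_J\pi_Jx_J$, and a halving adds $x_e+1/m$. A
halving decreases $\Phi$ by at least $(w_e/2)y_e=p_e/2\ge x_e/2$, so the terms
$x_e$ add up to at most $16G$. It remains to count the terms $1/m$. There are at
most $mG$ activations and at most $mG$ doublings of individual rates. Just before
a halving we have $w_e\ge p_e\ge x_e\ge1/(m\pi_e)$, which is the rate at
activation. Hence an activated copy is halved at most once more than it is
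doubled, and there are at most $2mG$ halvings. The terms $1/m$ thus contribute at
most $3G$.
\end{proof}

We can now bound the cost. A copy that is never activated is never bought. An
activated copy $J$ of $e$ has $\Pr[e\in I_t]\le2x_J$ throughout its interval. If it
lasts one step, its expected cost is at most $2\pi_Jx_J$. Otherwise
$\pi_J\le3\Delta$. Apply Lemma~\ref{lem:once} to the steps of $J$ with
$\beta=2x_J$, and let $v_J$ be the corresponding value of $v$. Since $\pi_J\ge1$,
\[
\log\Big(1+\frac{v_J}{\beta}\Big)
\le\log\pi_J+\log\Big(1+\frac{v_J}{\pi_J\beta}\Big)
\le\log(3\Delta)+\frac{2v_J}{\pi_J\beta}.
\]
The expected cost of $J$ is therefore at most
$16\pi_Jx_J\,(3+\log(3\Delta))+16v_J$. We have
$\sum_Jv_J\le\sum_t\E|I_t\setminus I_{t-1}|$. By Lemmas~\ref{lem:primal}
and~\ref{lem:dual}, the total expected cost is
\[
O\big(G\log(2\Delta)\big)=O\big(\log m\log(2\Delta)\big)\cdot\OPT.
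\]
This proves the competitive ratio in Theorem~\ref{thm:main} for every $\Delta$.

\paragraph{A Polynomial-Time Implementation.}
If $\Delta>m$, the polynomial-time $O(\log m\log(r\Delta))$-competitive algorithm
of~\cite[Section~4.2]{GTW} already has the claimed ratio. So let $\Delta\le m$. By
Lemma~\ref{lem:dual}, each step applies $O(mP\log m)$ rules, and it remains to
implement them.

Whenever $p$ is needed, compute empirical frequencies $\tilde p_e$ from fresh
samples, independent of $X$. Call these accurate if
$|\tilde p_e-p_e|\le1/(2mP)$ for all $e$. By Hoeffding's inequality,
$\mathrm{poly}(m,\log n)$ samples make the $n$th batch accurate except with
probability $1/(2n^2mP)$. Then all batches are accurate except with probability
$1/(mP)$.

Lower $e$ when $x_e>0$ and $\tilde p_e\ge3x_e/2$. Positive budgets are at least
$1/(mP)$, so accurate estimates give the two facts required of this rule. In a
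raise, minimize the submodular function $\tilde p(U)-6d(U)$ over
$U\subseteq\{e:w_e<4m^3\}$, which takes polynomial time~\cite{Schrijver}. If the
minimum is negative, use a minimizer, and otherwise use $E\setminus H$. In both
cases $d(U)\ge1$. With accurate estimates the minimum is negative by
Lemma~\ref{lem:cut}, and the minimizer has $p(U)\le6d(U)+1\le7d(U)$.

The analysis above thus applies for every outcome of the samples in which all
batches are accurate. For any other outcome, the solution is still feasible and
the proof of Lemma~\ref{lem:dual} is still valid. At most $mG$ copies are
activated, so the cost is at most $mPG=O(mP\log m)\cdot\OPT$. These outcomes add
$O(\log m)\cdot\OPT$ to the expectation. This completes the proof of
Theorem~\ref{thm:main}.

\section{Arbitrary Acquisition Costs}\label{sec:arbitrary}

\begin{theorem}\label{thm:sqrt}
For arbitrary nonnegative acquisition costs, online \MMM\ has a randomized
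$O(\sqrt m)$-competitive algorithm.
\end{theorem}

We give a $(36\sqrt m+3)$-competitive algorithm for the interval model with
arbitrary prices. Put $K=\sqrt m/2$, and write $[s_J,t_J]$ for the interval of
copy $J$.

\subsection{Offline Plans}

A plan is an offline solution that keeps a meter of what it has spent. It may also
run the meter without buying anything. It can use a copy for free once the meter
has advanced by $K$ times the price of that copy since the copy appeared.

Formally, a \emph{plan of length $t$} consists of meter readings
$0=z_0\le z_1\le\dots\le z_t$ and sets $Y_0=\emptyset,Y_1,\dots,Y_t$. The members
of $Y_i$ are copies that are current at step $i$ and have positive finite price.
A current copy $J$ is \emph{ripe} at step $i$ if $z_i-z_{s_J-1}\ge K\pi_J$. For
positive finite $\pi_J$, its \emph{age} is
\[
\alpha_i(J)=\frac{z_i-z_{s_J-1}}{K\pi_J}.
\]
We require the following for $i=1,\dots,t$.
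\begin{enumerate}
\item[(P1)] $z_i-z_{i-1}\ge\pi(Y_i\setminus Y_{i-1})$.
\item[(P2)] The copies in $Y_i$ and the ripe copies together span the matroid.
\item[(P3)] $\sum_{J\in Y_i}\alpha_i(J)^{-1/2}\le4K$.
\end{enumerate}
By (P1), the ages in (P3) are at least $1/K$. Every prefix of a plan is a plan.

\begin{lemma}\label{lem:plan}
There is a plan of length $T$ with $z_T\le\frac32\OPT$.
\end{lemma}

\begin{proof}
Consider the copies bought by an optimal solution. At step $i$, advance the meter
by the total price of those that start at step $i$. Then let it run continuously
for as long as the sum of $(\text{age})^{-1/2}$ over the current unripe copies of
this solution exceeds $4K$. Let $Y_i$ consist of those copies that are still
unripe when it stops. Conditions (P1)--(P3) hold.

Integrate the sum with respect to the meter. Over its whole interval, copy $J$
contributes at most $\int_0^{K\pi_J}(K\pi_J/z)^{1/2}\,dz=2K\pi_J$. The additional
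running of the meter therefore totals at most $2K\cdot\OPT/(4K)=\OPT/2$.
\end{proof}

\subsection{Following the Perturbed Plan}

At the start, draw independent variables $h_e\in[0,1]$ with $\Pr[h_e\le s]=s^3$.
Give each copy $J$ of $e$ the \emph{discount} $\delta_J=(1-h_e)\pi_J/2$. The
\emph{value} of a plan of length $t$ is $z_t-\delta(Y_t)$. Note that only the last
set is discounted.

For every possible last set $Y_t$, fix a plan of minimum $z_t$, by a rule that
does not depend on $h$. The minimum is attained, since there are finitely many
choices of the sets and each allows a closed set of meter readings. Among these
fixed plans, the one of least value is the \emph{leader} at step $t$, with ties
broken by a fixed order. Let $V_t$ be its value and $Y_t^*$ its last set. Thus
$V_t$ is the least value of any plan of length $t$, and $V_0=0$.

At step $t$ the algorithm buys, if it has not done so already, the copies in
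$Y^*_t$ and the copies that are ripe at step $t$ in the leader. This uses only the
input up to step $t$, and it is feasible by (P2).

By (P1) we have $\delta(Y_{i+1}\setminus Y_i)\le(z_{i+1}-z_i)/2$ in any plan, so
\begin{equation}\label{eq:step}
z_{i+1}-\delta(Y_{i+1})\ \ge\ z_i-\delta(Y_i\cap Y_{i+1})+\tfrac12(z_{i+1}-z_i).
\end{equation}
Apply this along the leader at step $t$. Its prefix of length $i$ has value at
least $V_i$, so its meter satisfies
\begin{equation}\label{eq:meter}
V_t-V_i\ge\tfrac12(z_t-z_i)\qquad(0\le i\le t).
\end{equation}
In particular, for every $h\in[0,1]^E$, the sequence $V_t$ is nondecreasing. By
Lemma~\ref{lem:plan}, $V_T\le\frac32\OPT$.

Write $\alpha^*_t(J)$ for the age of $J$ at step $t$ in the leader at step $t$. A
copy $J$ of $e$ \emph{leaves early} at step $t<T$ if
$J\in Y^*_t\setminus Y^*_{t+1}$ and $\alpha^*_t(J)<h_e^2$. This includes the case
in which the interval of $J$ ends at $t$.

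\begin{lemma}\label{lem:early}
The expected total price of the copies that leave early at step $t$ is at most
$24K\cdot\E[V_{t+1}-V_t]$.
\end{lemma}

\begin{proof}
Let $J$ be the copy of $e$ current at step $t$, and let $\pi=\pi_J$ be positive
and finite. We show that
\begin{equation}\label{eq:early}
\pi\cdot\Pr[J\text{ leaves early at }t]\le
6\,\E\big[\mathbf 1[J\in Y^*_t]\;\alpha^*_t(J)^{-1/2}\,(V_{t+1}-V_t)\big],
\end{equation}
where the integrand is zero if $J\notin Y_t^*$. The lemma follows by summing over
$J$ and using (P3).

Condition on all $h_f$ with $f\ne e$, and regard $V_t$ and $V_{t+1}$ as functions
of $u=h_e$. Changing $u$ shifts the values of all plans with $J\in Y_t$ by the same
amount, and leaves the other plans of length $t$ unchanged. Hence
$\alpha^*_t(J)$ has the same value $\alpha$ for all $u$ such that $J\in Y^*_t$.
Also, there is a threshold $\theta\in[0,1]$ such that $J\in Y^*_t$ for $u<\theta$,
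$J\notin Y^*_t$ for $u>\theta$, and
\[
V_t(u)=V_t(1)-\tfrac\pi2(\theta-u)_+.
\]
If $J$ is still current at step $t+1$, define the threshold $\theta'$ for that
step in the same way, and recall that $V_{t+1}(1)\ge V_t(1)$. Otherwise put
$\theta'=0$. In this second case $Y_t\cap Y_{t+1}$ contains no copy of $e$ in any
plan, so~\eqref{eq:step} gives $V_{t+1}(u)\ge V_t(1)$. In both cases,
\[
V_{t+1}(u)-V_t(u)\ge\tfrac\pi2\big((\theta-u)_+-(\theta'-u)_+\big).
\]

Leaving early requires $\theta'\le u\le\theta$ and $u>\sqrt\alpha$. If
$\theta'\ge\theta$ this has probability zero, and there is nothing to prove.
Otherwise its probability is at most
\[
\int_{\theta'}^{\theta}3s^2\,\mathbf 1[s>\sqrt\alpha]\,ds
\le3\alpha^{-1/2}\int_{\theta'}^{\theta}s^3\,ds.
\]
On the other hand,
\[
\E\big[\mathbf 1[u<\theta]\,(V_{t+1}-V_t)\big]
\ge\frac\pi2\int_{\theta'}^{\theta}\Pr[u<s]\,ds
=\frac\pi2\int_{\theta'}^{\theta}s^3\,ds.
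\]
Comparing the two bounds proves~\eqref{eq:early}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Call a copy $J$ of $e$ \emph{long} if $V_{t_J}-V_{s_J-1}\ge K\pi_Jh_e^2/2$.
By~\eqref{eq:meter}, $J$ is long if, at some step of its interval, it is ripe or
has age at least $h_e^2$ in the leader. Consider a copy that is bought and is not
long, and take the last step $t$ at which it belongs to $Y^*_t$. Either $t=T$, or
the copy leaves early at $t$. So there are three kinds of purchases to pay for.

The intervals of the copies of $e$ are disjoint, so the long copies of $e$ cost at
most $2V_T/(Kh_e^2)\le3\,\OPT/(Kh_e^2)$. Since $\E[h_e^{-2}]=3$, all long copies
together cost at most $(9m/K)\,\OPT$ in expectation. By (P1)
and~\eqref{eq:meter}, the copies in $Y^*_T$ cost at most $2V_T\le3\,\OPT$. By
Lemma~\ref{lem:early}, the copies that leave early cost at most
$24K\,\E[V_T]\le36K\,\OPT$ in expectation. With $K=\sqrt m/2$ the sum is
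$(36\sqrt m+3)\,\OPT$. Lemma~\ref{lem:interval} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The bounds in this section place no restriction on running time. Both use online
set cover, in which \emph{points} are requested one at a time and each must be
covered by a purchased \emph{set}. We \emph{forbid} a matroid element at a step by
giving it infinite holding cost. All other holding costs are zero. Throughout,
$m$ is sufficiently large.

\subsection{Polynomially Bounded Costs}

\begin{theorem}\label{thm:lower}
For $1\le\Delta\le m$ we have
$\rho(m,\Delta)=\Omega\big(\log m\cdot\log(2+\Delta/\log m)\big)$, even for binary
matroids.
\end{theorem}

\begin{proof}
Let $\mu=\log m$. A matroid of rank one with equal acquisition costs is a uniform
metrical task system, for which $\Omega(\mu)$ is a lower bound~\cite{BLS}. So assume
$\Delta\ge2^{10}\mu$, and put
\[
L=\big\lfloor\tfrac1{10}\log(\Delta/\mu)\big\rfloor,\qquad
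R=\lfloor\mu/10\rfloor,\qquad
D=\lceil\mu^{2/3}\rceil,\qquad
k=2^{3D}.
\]
Then $1\le L\le\mu/10$ and $RL\le D^3$. Let $\Gamma$ be a vector space over $\F_2$
with $2L^2\le|\Gamma|\le4L^2$. Fix a family $\mathcal F$ of at most $32^L$ maps
$\Gamma\to\{0,1\}$ with the following property: for any disjoint
$Q_0,Q_1\subseteq\Gamma$ of size at most $L$ each, some map is $0$ on $Q_0$ and $1$
on $Q_1$. Such a family exists, because $32^L$ random maps fail with probability at
most $(4L^2+1)^{2L}\exp(-8^L)<1$.

\emph{The hidden labels.}
Split the coordinates of $\F_2^{3D}$ into three blocks of size $D$, and write
$\mathbf e_i$ for the unit vectors. A \emph{triple} $s=(i,j,l)$ has one coordinate
from each block. Choose independent uniform coefficients $\gamma_s\in\Gamma$, and
let
\[
f(u)=\sum_{s=(i,j,l)}u_iu_ju_l\,\gamma_s\qquad(u\in\F_2^{3D}).
\]
A \emph{label} is a vector $\lambda=(\lambda_0,\dots,\lambda_{3D})\in\Gamma^{3D+1}$.
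Put $\psi_s(\lambda)=\lambda_0+\lambda_i+\lambda_j+\lambda_l$. The hidden label of
$u$ is $\lambda(u)=(f(u),f(u+\mathbf e_1),\dots,f(u+\mathbf e_{3D}))$.

A triple $s$ divides $\F_2^{3D}$ into $k/2$ pairs $(u,u')$, each listed in a fixed
order, with $u'=u+\mathbf e_i+\mathbf e_j+\mathbf e_l$. For each such pair,
\begin{equation}\label{eq:cube}
\psi_s(\lambda(u))+\psi_s(\lambda(u'))=\gamma_s.
\end{equation}
Indeed, the left side sums $f$ over the eight vertices of the subcube through $u$
in directions $i,j,l$, and every monomial except $u_iu_ju_l$ cancels. This is the
identity behind the scheme of~\cite{CGKS}.

\emph{The set system.}
There is a set $(u,\lambda,\sigma)$ for every $u\in\F_2^{3D}$, every label
$\lambda$, and every $\sigma\in\{0,1\}^R$. There is a point
$(\eta,s,\gamma,(u,u'),\varphi)$ for every binary string $\eta$ of length less than
$R$, triple $s$, value $\gamma\in\Gamma$, pair $(u,u')$ of $s$, and map
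$\varphi\in\mathcal F$. This point is covered by those sets
\[
(u,\lambda,\sigma)\ \text{ with }\ \varphi(\psi_s(\lambda))=0
\qquad\text{and}\qquad
(u',\lambda,\sigma)\ \text{ with }\ \varphi(\psi_s(\lambda)+\gamma)=1
\]
for which $\eta$ is a prefix of $\sigma$. The system does not depend on the hidden
coefficients. It has at most $m^{0.1+o(1)}$ sets and $n\le m^{0.6+o(1)}$ points.

\emph{The game.}
Choose $\sigma^*\in\{0,1\}^R$ uniformly and independently. The game has rounds
$b=0,\dots,R-1$, and in round $b$ we let $\eta$ be the first $b$ bits of
$\sigma^*$. Each round has $L$ stages. A stage takes the next unused triple $s$ and
requests all points $(\eta,s,\gamma_s,(u,u'),\varphi)$. By~\eqref{eq:cube}, the $k$
sets $(u,\lambda(u),\sigma^*)$ cover all requests. The number of requests is at
most $RLk\,32^L\le k\Delta$.

We claim that any deterministic online algorithm buys at least $RLk/8$ sets in
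expectation. Let $C$ be the number it buys. Call a set \emph{live} if its string
$\sigma$ extends the current $\eta$, and let $N_b$ be the number of live sets owned
at the end of round $b$. Each of them stays live in the next round with
probability $1/2$. Hence $\sum_b\E N_b\le\E C+\frac12\sum_b\E N_b$, that is,
$\sum_b\E N_b\le2\,\E C$.

At the start of a stage of round $b$, all but at most $N_b/L$ of the pairs
$(u,u')$ have at most $L$ live owned sets at each of $u$ and $u'$. Consider such a
pair. Let $Q_1$ consist of the values $\psi_s(\lambda)$ of the live owned sets at
$u$, and $Q_0$ of the values $\psi_s(\lambda)+\gamma_s$ of those at $u'$. Since
$\gamma_s$ is uniform given the past, $Q_0$ and $Q_1$ are disjoint with probability
at least $1-L^2/|\Gamma|\ge1/2$. In that case some $\varphi\in\mathcal F$ gives an
uncovered request, and the algorithm must buy a set at $u$ or $u'$. The pairs of a
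stage are disjoint, so summing over all stages gives
\[
\E C\ \ge\ \sum_bL\cdot\frac12\Big(\frac k2-\frac{\E N_b}{L}\Big)
\ \ge\ \frac{RLk}{4}-\E C.
\]
This proves the claim.

\emph{The matroid.}
Index the coordinates of $\F_2^n$ by the points. The elements of the matroid are
the $n$ unit vectors, with acquisition cost $1$, and the incidence vectors of the
sets, with acquisition cost $\Delta$. There are at most $m$ elements. To request a
point, forbid its unit vector for one step. A base of finite cost must then
contain a set that covers the point.

Play $n$ independent games, each preceded by a step that forbids all the incidence
vectors. By the claim, every deterministic algorithm pays at least $n\Delta RLk/8$
in expectation. Offline, we can hold all permitted unit vectors and the $k$ hidden
sets of the current game. This is a spanning set at every step. It costs $n$ at
the start, at most $k\Delta$ per game for the sets, and at most $1$ per request.
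So $\OPT\le3nk\Delta$ on every input in the distribution. By averaging, every
randomized algorithm has ratio at least $RL/24$.
\end{proof}

The function $\rho(m,\Delta)$ is nondecreasing in $\Delta$. So
Theorems~\ref{thm:main} and~\ref{thm:lower} give
$\rho(m,\Delta)=\Theta(\log m\log\Delta)$ for
$\log^{1+\varepsilon}m\le\Delta\le m^{O(1)}$, and $\rho(m,\Delta)=\Theta(\log m)$
for bounded $\Delta$.

\subsection{Larger Costs}

For larger $\Delta$ we use a known bound for set cover. In it, the sets that
contain a point are revealed when the point is requested.

\begin{theorem}[Levin {\cite[Theorem~1.1]{Levin}}]\label{thm:levin}
Let $n$ be sufficiently large and $\log^2n\le m'\le2^n$. For every randomized
online set cover algorithm there is an unweighted instance with $n$ requested
points and $m'$ sets on which its expected cost is
$\Omega\big(\frac{\log m'\log n}{\log\log m'+\log\log n}\big)$ times the optimum.
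\end{theorem}

The reduction below is a variant of the one in~\cite{GTW}. It uses positive costs
and only three edges per set.

\begin{theorem}\label{thm:lower2}
For $m^2\le\Delta\le2^{\sqrt m}$ we have
$\rho(m,\Delta)=\Omega(\log m\log\Delta/\log\log\Delta)$, even for spanning trees.
In particular, $\rho(m,\Delta)=\Theta(\sqrt m)$ for all $\Delta\ge2^{\sqrt m}$.
\end{theorem}

\begin{proof}
Take $m'=\lfloor m/3\rfloor$ and $n=\lfloor\sqrt\Delta\rfloor$. These satisfy the
hypotheses of Theorem~\ref{thm:levin}, and $nm'\le\Delta$. The graph has vertices
$p$ and $q$, and a vertex $v_S$ for each set $S$. Join $v_S$ to $p$ by an expensive
edge of acquisition cost $\Delta$ and a cheap edge of cost $1$. Join $v_S$ to $q$
by a cheap edge of cost $1$.

When a point is requested, forbid the cheap edge $pv_S$ if $S$ contains the point,
and forbid $v_Sq$ otherwise. Every permitted path from $p$ to $q$ then uses the
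expensive edge of a set containing the point. Thus the expensive edges acquired by
an \MMM\ algorithm define an online set cover. Conversely, the expensive edges of a
cover of size $k$, together with the $m'$ permitted cheap edges, connect the graph
at every step. So $\OPT\le k\Delta+nm'\le2k\Delta$, and the reduction loses only a
factor of two. The last statement follows from the case $\Delta=2^{\sqrt m}$,
monotonicity, and Theorem~\ref{thm:sqrt}.
\end{proof}

\section{Conclusions}

We have shown that online \MMM\ has competitive ratio
$O(\min\{\log m\log(2\Delta),\sqrt m\})$, and that each of the two terms is
necessary. The second logarithm in the bound of~\cite{GTW} is needed only to the
extent that the acquisition costs differ.

Two ranges remain open. For $\Delta\le\log^{1+o(1)}m$, we do not know whether the
lower bound of Theorem~\ref{thm:lower} can be attained. In particular, is the
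ratio $O(\log m)$ when $\Delta=\log m$? For superpolynomial $\Delta$ below
$2^{\sqrt m}$, a factor of $\log\log\Delta$ separates our bounds, and it would be
interesting to know exactly how the ratio approaches $\sqrt m$.

\appendix

\section{Bounding the Holding Costs}

\begin{lemma}\label{lem:compress}
Let the acquisition costs lie in $[1,\Delta]$. A $\rho$-competitive algorithm for
holding costs in $[0,2m\Delta]$ gives a $(\rho+1)$-competitive algorithm for
arbitrary holding costs, with polynomial overhead per step.
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_n$ be the distinct values of $c_t$, and let
$E_i=\{e:c_t(e)\le v_i\}$. Define $c'_t$ by replacing $v_i$ with $v'_i$, where
$v'_1=0$ and $v'_{i+1}-v'_i=\min\{v_{i+1}-v_i,2\Delta\}$. Then $c'_t\le2m\Delta$.
Also $c'_t\le c_t$, so the optimum does not increase.

Run the given algorithm on $c'$. Starting from its base $B_t$, perform single
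exchanges that reduce the $c'_t$-cost by at least $2\Delta$, for as long as one
exists, and output the resulting base $B'_t$. There are at most $m^2$ exchanges.
Each adds at most $\Delta$ to the acquisition cost at step $t$ and at most $\Delta$
at step $t+1$. So the total cost of the bases $B'_t$ under $c'$ is at most that of
the bases $B_t$.

Suppose that the gap after $v_i$ was shortened. Then $B'_t\cap E_i$ spans $E_i$,
since an unspanned element of $E_i$ could replace some element of
$B'_t\setminus E_i$ and save at least $2\Delta$. A base $B^\circ_t$ of minimum
$c_t$-cost has the same property, so
$|B'_t\setminus E_i|=|B^\circ_t\setminus E_i|$. Both numbers are zero if the gap is
infinite. Every base $B$ satisfies
$c_t(B)=rv_1+\sum_{i<n}(v_{i+1}-v_i)\,|B\setminus E_i|$, with $\infty\cdot0=0$, and
the analogous formula holds for $c'_t$. Hence
\[
c_t(B'_t)-c_t(B^\circ_t)=c'_t(B'_t)-c'_t(B^\circ_t)\le c'_t(B'_t).
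\]
Since $\sum_tc_t(B^\circ_t)\le\OPT$, the lemma follows.
\end{proof}

\end{document}
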